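\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nonothm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quantum Frucht theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan, Gromada, Matsuda, Skalski and Wasilewski showed that all finite quantum groups occur as quantum automorphism groups of undirected finite quantum graphs. We give a short proof which needs neither quantum Cayley graphs nor an auxiliary graph with prescribed degrees. Our graph is a path of four quantum sets, and its adjacency matrix fits on one line. The same construction realises the symmetries of an arbitrary family of operators on a finite quantum set.
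\end{abstract}

\subjclass[2020]{Primary 46L89; Secondary 05C25, 20G42}
\keywords{Quantum graph; finite quantum group; Frucht's theorem}

\maketitle

\section{Introduction and motivation}

Which groups can be the full symmetry group of a graph? For finite groups the answer was found by Frucht \cite{Fru39}.

\begin{nonothm}[Frucht]
Up to isomorphism, the automorphism groups of finite simple graphs are all the finite groups.
\end{nonothm}

The proof rests on the fact that a permutation of a group which commutes with the left translations is a right translation. Frucht draws each left translation as a set of coloured arrows, and then replaces the arrows by small undirected graphs from which colour and direction can be recovered.

For quantum groups, classical graphs are not enough. Some finite quantum groups have no faithful action on a finite set \cite{BBN12}, and some of those which have one are still not the quantum automorphism group of any graph \cite{BM22}. Brannan, Gromada, Matsuda, Skalski and Wasilewski proved that these obstructions disappear for quantum graphs \cite[Theorem 5.5]{BGMSW}. The purpose of this note is to give a simpler proof of their theorem.

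\begin{thmx}[Quantum Frucht theorem, Theorem \ref{thm:main}]\label{thm:A}
Given a finite quantum group $\G$, one can find an undirected finite quantum graph $\Gr$ without loops and a faithful action of $\G$ on $\Gr$ for which the induced Hopf $*$-algebra morphism $C(\Qut(\Gr))\to C(\G)$ is bijective.
\end{thmx}

The proof in \cite{BGMSW} has two stages, like Frucht's. First the left translations are encoded in $n\geq \dim C(\G)-1$ quantum Cayley graphs, using the theory of \cite{Was24}. Then these graphs are merged with the help of an auxiliary graph on $2n+1$ vertices whose degrees are as distinct as possible. The merging requires the Cayley graphs to be regular and sorted by degree, and one possible coincidence of degrees needs a separate argument.

We do not turn the translations into graphs at all. They are elements of the matrix algebra $M=B(\ell^2(\G))$, which is a quantum set in its own right, and an operator commutes with an action exactly when it is a \emph{fixed point} of the induced action on $M$. Fixed points form an algebra, so it suffices to fix two positive invertible generators $h,k$ of the algebra of translations. Now, if $h$ is normalised, the map $z\mapsto hzh$ is an admissible set of edges between two copies of $M$. It does two jobs at once: it is invertible, so it ties the two copies together, and it sends $1$ to $h^2$, so it records $h$. This leads to the adjacency matrix
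\[
A(c,x,y,z)=\bigl(\lambda^*(x),\ \lambda(c)+hyh,\ hxh+kzk,\ kyk\bigr)
\]
on $C(\G)\oplus M\oplus M\oplus M$, where $\lambda\colon C(\G)\to M$ is the representation by left multiplication. The analysis of this graph makes no use of the group structure, and it gives the following.

\begin{thmx}[Theorem \ref{thm:path} and Remark \ref{rem:general}]\label{thm:B}
Let $\mathcal T$ be any family of linear operators on a finite quantum set. The universal compact quantum group which acts on this set and commutes with $\mathcal T$ is the quantum automorphism group of an undirected finite quantum graph without loops.
\end{thmx}

For finite families of regular quantum graphs without loops, this is \cite[Theorem 5.4]{BGMSW}.

Several ingredients come from earlier work. Building the graph from layers and recognising a layer by its degree is the strategy of \cite[Section 5]{BGMSW}, and the counit argument which ends our proof is a shortened form of \cite[Lemma 4.2]{BGMSW}. The invariance of the degree matrix $A1$ of a graph on a matrix algebra is the main tool in the rigidity results of Chirvasitu--Wasilewski \cite{CW22} and Chirvasitu--So{\l}tan--Wasilewski \cite{CSW25}. The passage to $M$ is the simplest case of Jones's basic construction \cite{Jon83}. What we add is the graph above, with its encoding of operators as fixed points.

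Section \ref{sec:prelim} contains the definitions and the two standard results that we quote. In Section \ref{sec:fixed} we extend actions to $M$. In Section \ref{sec:graph} we construct the graph and prove both theorems. No result of \cite{BGMSW} is assumed.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite{BGMSW}, except that we identify a quantum set with its algebra of functions.

\subsection{Quantum sets and quantum graphs}

A \emph{finite quantum set} is a finite-dimensional C*-algebra $C\cong\bigoplus_a M_{n_a}$ with the trace $\psi=\bigoplus_a n_a\Tr$. The inner product $\langle x,y\rangle=\psi(x^*y)$ makes it a Hilbert space $\ell^2(C)$. The weights are chosen so that the multiplication $m\colon C\otimes C\to C$ satisfies $mm^*=\id$. Indeed, on a summand $M_n$ with matrix units $e_{ij}$,
\begin{equation}\label{eq:mstar}
m^*(z)=\frac1n\sum_{i,j}ze_{ij}\otimes e_{ji}.
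\end{equation}

The \emph{Schur product} of linear maps $S,T$ from one quantum set to another is $S\bullet T=m(S\otimes T)m^*$. We call $T$ a \emph{real Schur idempotent} if $T\bullet T=T$ and $T(x^*)=T(x)^*$ for all $x$. A \emph{quantum graph} is a pair $\Gr=(C,A)$ in which $A\colon C\to C$ is a real Schur idempotent. It is \emph{undirected} if $A=A^*$, and it has \emph{no loops} if $A\bullet\id=0$.

On a direct sum $\bigoplus_i C_i$ of quantum sets, $m^*$ maps $C_j$ into $C_j\otimes C_j$, and $m$ vanishes on $C_i\otimes C_j$ for $i\neq j$. Hence Schur products of block matrices are computed blockwise:
\begin{equation}\label{eq:block}
(S\bullet T)_{ij}=S_{ij}\bullet T_{ij}.
\end{equation}
We use two kinds of blocks. Both are familiar from the description of quantum graphs as quantum relations, for which see \cite{MRV18,Daw24}.

\begin{lem}\label{lem:blocks}
The following maps are real Schur idempotents:
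\begin{enumerate}
\item a $*$-homomorphism $\lambda$ between finite quantum sets, and its adjoint $\lambda^*$;
\item the self-adjoint map $K_h\colon M_N\to M_N$, $z\mapsto hzh$, where $h=h^*$ and $\Tr(h^2)=N$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $\lambda$ and $K_h$ commute with the involution. So does $\lambda^*$, because the involution is antiunitary when $\psi$ is a trace. Next, $\lambda\bullet\lambda=\lambda mm^*=\lambda$, and taking adjoints gives $\lambda^*\bullet\lambda^*=\lambda^*$. Finally, by \eqref{eq:mstar},
\[
(K_h\bullet K_h)(z)=\frac1N\sum_{i,j}hz\,e_{ij}h^2e_{ji}\,h=\frac{\Tr(h^2)}{N}\,hzh=K_h(z).\qedhere
\]
\end{proof}

\subsection{Actions and quantum automorphism groups}

A compact quantum group $\Hb$ is described by its CQG algebra $\cO(\Hb)$ \cite{DK94}, with coproduct $\Delta$ and counit $\epsilon$. It is \emph{finite} if $\cO(\Hb)$ is finite-dimensional, in which case $\cO(\Hb)$ equals its C*-completion $C(\Hb)$.

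An \emph{action} of $\Hb$ on a finite quantum set $C$ is an injective unital $*$-homomorphism $\alpha\colon C\to C\otimes\cO(\Hb)$ with
\[
(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha,\qquad (\psi\otimes\id)\alpha=\psi(\cdot)1.
\]
Define $U\in B(\ell^2(C))\otimes\cO(\Hb)$ by $U(x\otimes a)=\alpha(x)(1\otimes a)$. The first identity and injectivity make $U$ a representation of $\Hb$, and the second identity makes it unitary. The elements $(\omega\otimes\id)\alpha(x)$, for $x\in C$ and linear functionals $\omega$ on $C$, are the \emph{coefficients} of $\alpha$. They have the same span as the entries of $U$. The action is \emph{faithful} if they generate $\cO(\Hb)$ as a $*$-algebra.

A linear map $T$ \emph{intertwines} $\alpha$ with another action $\beta$ of $\Hb$ if $\beta T=(T\otimes\id)\alpha$. This says that $T$ intertwines the corresponding unitary representations, so $T^*$ then intertwines $\beta$ with $\alpha$. We thus have two unital $*$-algebras
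\begin{align*}
\End(\alpha)&=\{T\in B(\ell^2(C)):\alpha T=(T\otimes\id)\alpha\},\\
\Fix(\alpha)&=\{x\in C:\alpha(x)=x\otimes 1\},
\end{align*}
and every element of the first maps the second into itself. Since $\alpha$ preserves $1$ and $\psi$, the operator
\[
J\colon C\to C,\qquad J(x)=\psi(x)1,
\]
always belongs to $\End(\alpha)$. An \emph{action on a quantum graph} $(C,A)$ is an action $\alpha$ on $C$ with $A\in\End(\alpha)$.

We quote two standard facts.
\begin{itemize}
\item[(F1)] For each finite quantum graph $\Gr$ there is a compact quantum group $\Qut(\Gr)$, its \emph{quantum automorphism group}, with a faithful action $\beta$ on $\Gr$ which is universal: every action of a compact quantum group $\Hb$ on $\Gr$ equals $(\id\otimes q)\beta$ for a unique Hopf $*$-algebra morphism $q\colon\cO(\Qut(\Gr))\to\cO(\Hb)$. See \cite{Wan98,BCE20} and \cite[Section 9]{Daw24}.
\item[(F2)] For a finite quantum group $\G$, the trace $\psi$ on $C(\G)$ is a multiple of the Haar state \cite[Appendix A.2]{Wor87}. Hence $\Delta$ is an action of $\G$ on the quantum set $C(\G)$.
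\end{itemize}

\section{Operators as fixed points}\label{sec:fixed}

Let $C$ be a finite quantum set of dimension $N$. Then $M=B(\ell^2(C))\cong M_N$ is a finite quantum set with trace $N\Tr$. Let $\lambda\colon C\to M$ be the unital $*$-homomorphism $\lambda(c)x=cx$. As a left module, $M_n$ is the sum of $n$ copies of $\C^n$, so $\Tr\circ\lambda=\psi$. Thus $\langle 1,\lambda(c)\rangle=N\langle 1,c\rangle$ for all $c\in C$, that is,
\begin{equation}\label{eq:degree}
\lambda^*(1)=N1.
\end{equation}

A permutation of a finite set acts on matrices by conjugation, and it fixes precisely the matrices with which it commutes. The quantum version is equally standard, and we include its proof.

\begin{lem}\label{lem:extend}
Let $\alpha$ be an action of $\Hb$ on $C$, with unitary representation $U$. Then $\tilde\alpha(z)=U(z\otimes1)U^*$ is the unique action of $\Hb$ on $M$ such that
\begin{equation}\label{eq:extend}
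\tilde\alpha\lambda=(\lambda\otimes\id)\alpha\qquad\text{and}\qquad\tilde\alpha(J)=J\otimes1.
\end{equation}
Moreover, $\Fix(\tilde\alpha)=\End(\alpha)$.
\end{lem}

\begin{proof}
As $U$ is a unitary representation, $\tilde\alpha$ is an injective unital $*$-homomorphism with $(\tilde\alpha\otimes\id)\tilde\alpha=(\id\otimes\Delta)\tilde\alpha$. It fixes $z$ if and only if $z\otimes1$ commutes with $U$, which means that $z\in\End(\alpha)$. In particular it fixes $J$. Multiplicativity of $\alpha$ gives $U(\lambda(c)\otimes1)=(\lambda\otimes\id)(\alpha(c))\,U$, so \eqref{eq:extend} holds.

For $a,b\in C$, the operator $\lambda(a)J\lambda(b)$ is $x\mapsto\psi(bx)a$. Every rank one operator has this form, so these operators span $M$, and \eqref{eq:extend} determines the homomorphism $\tilde\alpha$. Their traces are $\Tr(\lambda(a)J\lambda(b))=\psi(ab)$. Together with \eqref{eq:extend} this gives
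\[
(\Tr\otimes\id)\,\tilde\alpha\bigl(\lambda(a)J\lambda(b)\bigr)=(\psi\otimes\id)\bigl(\alpha(a)\alpha(b)\bigr)=\psi(ab)1,
\]
so $\tilde\alpha$ preserves the trace.
\end{proof}

\section{From many operators to one graph}\label{sec:graph}

\subsection{The construction}

Keep the notation of Section \ref{sec:fixed}, assume that $N\geq2$, and let $D\subseteq M$ be a $*$-subalgebra containing $1$ and $J$.

Like any finite-dimensional C*-algebra, $D$ has two self-adjoint generators. To see this, identify it with a direct sum of matrix algebras. Let $h_0$ be real and diagonal, with no diagonal entry repeated within or between blocks, and let $k_0$ be the all-ones matrix in every block. The diagonal matrix units are polynomials in $h_0$, and the others are $e_{ii}k_0e_{jj}$.

For $t>0$, let $h$ and $k$ be the positive multiples of $1+th_0$ and $1+tk_0$ which satisfy $\Tr(h^2)=\Tr(k^2)=N$ in $M$. They generate $D$ as a unital algebra, and they tend to $1$ as $t\to0$. Fix $t$ so small that $h$ and $k$ are positive and
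\begin{equation}\label{eq:spectra}
\text{the spectra of $h^2$ and $k^2$ lie in the open interval }\bigl(\tfrac23,\tfrac43\bigr).
\end{equation}
On the quantum set $C\oplus M\oplus M\oplus M$, with summands numbered $0,1,2,3$, put
\[
A=\begin{pmatrix}
0&\lambda^*&0&0\\
\lambda&0&K_h&0\\
0&K_h&0&K_k\\
0&0&K_k&0
\end{pmatrix}.
\]
By \eqref{eq:block} and Lemma \ref{lem:blocks}, this is a self-adjoint real Schur idempotent with $A\bullet\id=0$. It therefore defines an undirected quantum graph without loops, which we call $\Gr_D$.

\begin{thm}\label{thm:path}
The actions of a compact quantum group $\Hb$ on $\Gr_D$ are exactly the maps $\alpha\oplus\tilde\alpha\oplus\tilde\alpha\oplus\tilde\alpha$, where $\alpha$ is an action of $\Hb$ on $C$ with $D\subseteq\End(\alpha)$.
\end{thm}

\begin{proof}
Suppose that $D\subseteq\End(\alpha)$. By Lemma \ref{lem:extend}, the homomorphism $\tilde\alpha$ fixes $h$ and $k$, so $K_h,K_k\in\End(\tilde\alpha)$. By the same lemma $\lambda$ intertwines $\alpha$ with $\tilde\alpha$, so $\lambda^*$ intertwines $\tilde\alpha$ with $\alpha$. Every block of $A$ is thus an intertwiner, and $\alpha\oplus\tilde\alpha\oplus\tilde\alpha\oplus\tilde\alpha$ is an action on $\Gr_D$.

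Conversely, let $\beta$ be an action on $\Gr_D$, and let $p_0,\dots,p_3$ be the units of the four summands. The finite-dimensional C*-algebra $\Fix(\beta)$ contains $1$ and is closed under $A$ and under functional calculus. By \eqref{eq:degree},
\begin{align*}
A1&=(N,\ 1+h^2,\ h^2+k^2,\ k^2), & Ap_3&=(0,\ 0,\ k^2,\ 0),\\
Ap_2&=(0,\ h^2,\ 0,\ k^2), & Ap_1&=(N,\ 0,\ h^2,\ 0).
\end{align*}
By \eqref{eq:spectra} and $N\geq 2$, the last component of $A1$ has spectrum below $\frac43$, and the other three have spectrum above $\frac43$. So $p_3$ is a spectral projection of $A1$, and it is fixed. Then the support projection $p_2$ of $Ap_3$ is fixed, and so is the support projection $p_1+p_3$ of $Ap_2$. Hence all four $p_i$ are fixed, and $\beta=\beta_0\oplus\beta_1\oplus\beta_2\oplus\beta_3$ for actions $\beta_i$ on the summands.

Since $Ap_1$ and $Ap_3$ are fixed, $\beta_2$ fixes $h^2$ and $k^2$. It therefore fixes their positive square roots $h$ and $k$, so $D\subseteq\Fix(\beta_2)$ and $K_h,K_k\in\End(\beta_2)$. Three blocks of the identity $\beta A=(A\otimes\id)\beta$ now give
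\[
\beta_1K_h=(K_h\otimes\id)\beta_2=\beta_2K_h,\qquad
\beta_3K_k=(K_k\otimes\id)\beta_2=\beta_2K_k,\qquad
\beta_1\lambda=(\lambda\otimes\id)\beta_0.
\]
As $K_h$ and $K_k$ are invertible, $\beta_1=\beta_2=\beta_3$. This action fixes $J\in D$, so it satisfies \eqref{eq:extend} for $\alpha=\beta_0$. By Lemma \ref{lem:extend} it equals $\tilde\alpha$, and $D\subseteq\Fix(\tilde\alpha)=\End(\alpha)$.
\end{proof}

\subsection{The quantum Frucht theorem}

A permutation of a group which commutes with the left translations is determined by its value at the identity. In the proof below, as in \cite[Lemma 4.2]{BGMSW}, evaluation at the identity is performed by the counit.

\begin{thm}\label{thm:main}
Every finite quantum group $\G$ acts faithfully on an undirected finite quantum graph $\Gr$ without loops in such a way that the induced morphism $q\colon\cO(\Qut(\Gr))\to C(\G)$ is an isomorphism of Hopf $*$-algebras. In particular, $C(\Qut(\Gr))=\cO(\Qut(\Gr))$ and $\Qut(\Gr)\cong\G$.
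\end{thm}

\begin{proof}
If $\G$ is trivial, take a single vertex. Otherwise let $C=C(\G)$, on which $\Delta$ is an action by (F2), and put $D=\End(\Delta)$ and $\Gr=\Gr_D$. By Theorem \ref{thm:path}, $\G$ acts on $\Gr$ by $\Delta\oplus\tilde\Delta\oplus\tilde\Delta\oplus\tilde\Delta$. By the same theorem, the universal action of $\Qut(\Gr)$ has the form $\beta=\alpha\oplus\tilde\alpha\oplus\tilde\alpha\oplus\tilde\alpha$ with $D\subseteq\End(\alpha)$. The morphism $q$ given by (F1) satisfies $(\id\otimes q)\alpha=\Delta$. Hence the unital $*$-homomorphism
\[
\gamma=(\epsilon\otimes\id)\alpha\colon C(\G)\to\cO(\Qut(\Gr))
\]
satisfies $q\gamma=(\epsilon\otimes\id)\Delta=\id$.

It remains to see that $\gamma$ is onto. For a linear functional $\omega$ on $C$, consider the left translation $L_\omega=(\omega\otimes\id)\Delta$. Coassociativity gives $\Delta L_\omega=(L_\omega\otimes\id)\Delta$, so $L_\omega\in D\subseteq\End(\alpha)$. Since $\epsilon L_\omega=\omega$, we obtain
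\[
(\omega\otimes\id)\alpha=(\epsilon\otimes\id)(L_\omega\otimes\id)\alpha=(\epsilon\otimes\id)\alpha L_\omega=\gamma L_\omega .
\]
So the $*$-algebra $\gamma(C)$ contains all coefficients of $\alpha$. By the formula $\tilde\alpha(z)=U(z\otimes1)U^*$, it also contains those of $\tilde\alpha$, and hence those of $\beta$. As $\beta$ is faithful, $\gamma$ is onto, and $q=\gamma^{-1}$ is an isomorphism. The action $(\id\otimes q)\beta$ of $\G$ is then faithful as well.
\end{proof}

\begin{remark}\label{rem:general}
To obtain Theorem \ref{thm:B}, let $D$ be the $*$-algebra generated by $1$, $J$ and $\mathcal T$ (if $N=1$, take a single vertex instead of $\Gr_D$). Then $D\subseteq\End(\alpha)$ if and only if $\mathcal T\subseteq\End(\alpha)$. The bijection $\alpha\mapsto\alpha\oplus\tilde\alpha\oplus\tilde\alpha\oplus\tilde\alpha$ of Theorem \ref{thm:path} commutes with applying Hopf $*$-algebra morphisms to the coefficients. So $\Qut(\Gr_D)$ has the required universal property.
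\end{remark}

\begin{remark}
With $N=\dim C(\G)\geq 2$, our vertex algebra has dimension $3N^2+N$. The one in \cite{BGMSW} has dimension $(2n+1)N$, which is $2N^2-N$ for the smallest choice $n=N-1$. For a classical group that construction returns a classical graph, and so it also recovers a theorem of van Dobben de Bruyn, Roberson and Schmidt \cite[Section 7]{DRS23}. Ours does not, since $\Gr_D$ always has matrix summands.
\end{remark}

\end{document}
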